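\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Nm}{Nm}

\title{Frobenius identities for colored Jones recursions at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Classification:} Primary 57K14. Secondary 57K31, 39A13.}

\begin{document}

\begin{abstract}
We prove that the minimal recursion of the colored Jones polynomial of every knot is compatible with the quantum Frobenius map. Its norm at a root of unity of order $N$ is its classical limit evaluated at $N$th powers, whenever $N$ is prime to an integer depending on the knot. The same holds for every factor of the recursion of any $q$-hypergeometric multisum. We deduce that the recursion keeps its order and all of its slopes at $q=1$, and that it satisfies an analogue of the local monodromy theorem.
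\end{abstract}

\maketitle

\section{Introduction}

The colored Jones polynomials $J_K(n)\in\Z[q^{\pm1}]$ of a knot $K$ satisfy a linear recursion, by a theorem of Garoufalidis and L\^e \cite{GL05}. The minimal recursion is an operator $\alpha_K(q,M,L)$ in the quantum torus $LM=qML$, where $L$ shifts $n$ and $M$ multiplies by $q^n$. Frohman, Gelca and Lofaro \cite{FGL02} related such operators to the Kauffman bracket skein module of the knot exterior. The AJ conjecture of Garoufalidis \cite{Gar04} compares the classical limit $\alpha_K(1,M,L)$ with the $A$-polynomial \cite{CCGLS}. It has been verified for families of knots; see for instance \cite{Le06,LZ17}. For a general knot the specialization $q=1$ is hard to control, because the definition of $\alpha_K$ allows any of its coefficients to be divisible by $q-1$.

At a root of unity, skein modules carry the Chebyshev-Frobenius homomorphism of Bonahon and Wong \cite{BW16}. Higgins and Tambe \cite{HT25} derived it from skein versions of the Steinberg tensor product formula. On the boundary torus it is induced by the substitution $(M,L)\mapsto(M^N,L^N)$, which places a copy of the classical torus in the center of the quantum one. The homomorphism exists only after $q$ has been specialized, whereas $\alpha_K$ is defined by a minimality condition at generic $q$. It therefore says nothing directly about $\alpha_K$.

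The purpose of this paper is to show that $\alpha_K$ is nevertheless compatible with the Frobenius substitution, for every knot. Since all but finitely many roots of unity behave like a generic parameter, the resulting identity transfers information from generic $q$ to $q=1$.

We do not prove the AJ conjecture: we identify the curves attached to $\alpha_K$ at different roots of unity with one another, but not with the $A$-polynomial curve. We also have to exclude finitely many primes from the order of the root of unity, and we do not know whether this is necessary for knots.

\subsection{Main results}

Write $\alpha_K=\sum_{j=0}^d a_j(q,M)L^j$ with coprime coefficients $a_j\in\Z[q,M]$. Let $B(q,M)$ be its companion matrix, which sends the column $(J_K(n),\dots,J_K(n+d-1))$ to the next such column when $M=q^n$.

\begin{theorem}\label{intro Frobenius}(Theorems \ref{Frobenius} and \ref{polygon})
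For every knot $K$ there is an integer $N_K\geq 1$ with the following property. If $\zeta$ is a root of unity whose order $N$ is prime to $N_K$, then $B(\zeta,M)$ and $B(1,M)$ are defined and invertible over $\C(M)$, and
\begin{equation*}
\det\bigl(\lambda-B(\zeta,\zeta^{N-1}M)\cdots B(\zeta,\zeta M)B(\zeta,M)\bigr)=\det\bigl(\lambda-B(1,M^N)\bigr).
\end{equation*}
The same holds for every factor of the minimal recursion of any $q$-hypergeometric multisum.
\end{theorem}

Multisums are defined in Section \ref{multisums}. We draw Newton polygons with the exponent of $L$ on the horizontal axis.

\begin{theorem}\label{intro polygon}(Theorems \ref{polygon} and \ref{monodromy})
Let $K$ be any knot.
\begin{enumerate}[(a)]
\item The order of $\alpha_K$ equals the $L$-degree of $\alpha_K(1,M,L)$.
\item The Newton polygons of $\alpha_K$ at generic $q$ and at $q=1$ have the same non-vertical sides, up to translation.
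\item Every root of the edge polynomial of a non-vertical side of $\alpha_K$ has the form $\omega q^r$, where $\omega$ is a root of unity and $r\in\Q$.
\end{enumerate}
\end{theorem}

Part (b) shows that every Jones slope of every knot is visible in the classical limit (Corollary \ref{slopes}). In Section \ref{other} we bound the space of rational solutions of the recursion at a root of unity. When $L-1$ is a simple factor of the classical limit, the bound shows that the recursion determines the corresponding ADO invariants up to a function of $M^N$.

The matrix product in Theorem \ref{intro Frobenius} is the $q$-analogue of $p$-curvature studied by Di Vizio \cite{DV02}. Regarding its spectrum as a support follows Kontsevich \cite{Kon09}, and deducing part (c) from it imitates Katz's proof of the local monodromy theorem \cite{Kat70}. Identities of the same shape are known for explicit systems with free parameters. The closest ones we know are Tarasov's averaging of monodromy matrices \cite{Tar92} and the theorem of Koroteev and Smirnov on quantum difference equations of quiver varieties \cite{KS24}. Lemma \ref{averaging} below is a computation of that kind. What is new here is the passage to special parameters and then to an arbitrary factor, for which no formula is available.

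Detcherry and Garoufalidis \cite{DG20} compared recursions with gluing equations by using recursion certificates that behave well at $q=1$. We need no hypothesis on certificates. Other aspects of colored Jones recursions at roots of unity are studied in \cite{GvdV,GK12,BDGG,Fan26}.

The proof has three steps. We first attach a free parameter to each summation variable, and show that a single polynomial controls the resulting recursion at almost every root of unity. We then remove the parameters by Gauss's lemma. This leaves only finitely many possibilities for the left side of the identity, as $\zeta$ varies. Finally, a congruence modulo the primes dividing $N$ selects one of them.

\section{Quantum tori and norms}

Let $k$ be a field and let $\zeta\in k$ have multiplicative order $N$. Write $\mathcal D_\zeta=k(M)[L]$ for the ring of operators with $Lg(M)=g(\zeta M)L$. The \underline{order} of an operator is its degree in $L$. Set
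\[
\mu=M^N,\qquad \lambda=L^N.
\]
These elements are central. The ring $\mathcal D_\zeta$ is a free left module over the commutative ring $k(M)[\lambda]$, with basis $1,L,\dots,L^{N-1}$. The \underline{norm} $\Nm(P)$ of $P\in\mathcal D_\zeta$ is the determinant of right multiplication by $P$ on this module.

\begin{lemma}\label{norm}
The norm has the following properties.
\begin{enumerate}[(a)]
\item It is multiplicative, and it commutes with the rescalings $(M,L)\mapsto(sM,tL)$ for $s,t\in k^\times$.
\item It takes values in $k(\mu)[\lambda]$, and in $k[\mu,\lambda]$ on operators with polynomial coefficients.
\item If $P\neq0$ has order $d$, then $\Nm(P)$ is a nonzero $k(M)$-multiple of the characteristic polynomial of $L^N$ on the $d$-dimensional $k(M)$-space $\mathcal D_\zeta/\mathcal D_\zeta P$.
\item Suppose $N$ is odd and $U=M^aL^b$ with $b\geq0$. Then $\Nm(U)=\mu^a\lambda^b$. If also $\gcd(b,N)=1$, then $\Nm(U-u)=\mu^a\lambda^b-u^N$ for $u\in k$.
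\end{enumerate}
\end{lemma}

\begin{proof}
Determinants are multiplicative. A rescaling is an automorphism which preserves $k(M)[\lambda]$ and rescales the basis. This proves (a).

We have $LP(M,L)=P(\zeta M,L)L$, and $\Nm(L)=\pm\lambda\neq0$. By (a), $\Nm(P)$ is therefore invariant under $M\mapsto\zeta M$. This proves (b).

The division algorithm shows that $\mathcal D_\zeta/\mathcal D_\zeta P$ has dimension $d$. It is the cokernel of the matrix whose determinant is $\Nm(P)$. Part (c) now follows from the Smith normal form over $k(M)[\lambda]$.

For odd $N$ we compute directly that $\Nm(M)=\mu$, $\Nm(L)=\lambda$ and $U^N=\mu^a\lambda^b$. If $\gcd(b,N)=1$, right multiplication by $U$ is a weighted $N$-cycle in the chosen basis. Its characteristic polynomial is $u^N-U^N$, which proves (d).
\end{proof}

\begin{notation}
Operators over generic $q$ are written with $L$ on the right. If such an operator $P$ can be specialized at a complex root of unity $q=\zeta$, we write $P(\zeta)$ for the specialization and $\Nm_\zeta P$ for its norm. We regard $\Nm_\zeta P$ as a function of two independent variables $\mu,\lambda$, so that norms at different roots of unity can be compared. For example, $\Nm_1P=P(1,\mu,\lambda)$. The phrase ``almost all'' means all but finitely many.
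\end{notation}

\begin{lemma}\label{congruence}
Let $P\in\Z[q,M][L]$. Let $\zeta\in\C$ have order $N=p^eN'$, where $p$ is a prime not dividing $N'$. Let $\p$ be a maximal ideal over $p$ in the ring $\overline\Z$ of algebraic integers. Then
\[
\Nm_\zeta P\equiv \Nm_{\zeta^{p^e}}P \pmod \p
\]
as polynomials in $\mu,\lambda$. Both sides are nonzero modulo $\p$ if $P(\zeta)$ is.
\end{lemma}

\begin{proof}
Choose $G\in\Z[q,\mu,\lambda]$ with $G(\xi,\mu,\lambda)=\Nm_\xi P$ for one primitive $N'$th root of unity $\xi$. By Galois conjugation this holds for all of them. Let $k=\overline\Z/\p$. The image $\bar\zeta\in k$ of $\zeta$ has order $N'$, and it is the image of such a $\xi$.

Consider right multiplication by $P(\bar\zeta)$ on $\mathcal D_{\bar\zeta}$. Its determinant over $k(M)[L^{N'}]$ is
\[
g=G(\bar\zeta,M^{N'},L^{N'}).
\]
Its determinant over the smaller ring $k(M)[L^N]$ is the reduction of $(\Nm_\zeta P)(M^N,L^N)$. By transitivity of determinants, the latter is the determinant $\delta$ of multiplication by $g$ on $k(M)[L^{N'}]$, viewed as a free module of rank $p^e$ over $k(M)[L^N]$.

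The element $g^{p^e}$ lies in the smaller ring, so $\delta^{p^e}=(g^{p^e})^{p^e}$. We are in a domain of characteristic $p$, and $G$ has integer coefficients. Hence
\[
\delta=g^{p^e}=G(\bar\zeta^{p^e},M^N,L^N).
\]
This is the congruence. If $P(\bar\zeta)\neq0$, then $g\neq0$ by Lemma \ref{norm}(c).
\end{proof}

\section{Multisums and their recursions}\label{multisums}

For $m\geq0$ let $(q)_m=(1-q)\cdots(1-q^m)$. A \underline{term} is a function of $x=(n,k_1,\dots,k_s)\in\Z^{1+s}$ of the form
\begin{equation}\label{term}
F(x)=
\begin{cases}
(-1)^{b(x)}q^{Q(x)}\prod_{i=1}^m (q)_{c_i(x)}^{\epsilon_i}&\text{if all }c_i(x)\geq0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Here $b$ and the $c_i$ are affine functions with integer coefficients, $\epsilon_i=\pm1$, and $Q$ is an integer-valued polynomial of degree at most two. We require that for each $n$ only finitely many values $F(n,k)$ are nonzero.

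A \underline{$q$-hypergeometric multisum} is a sequence
\begin{equation}\label{multisum}
f(n)=\sum_{h=1}^H\ \sum_{k\in\Z^s}F_h(n,k),
\end{equation}
where $F_1,\dots,F_H$ are terms. An inequality $c\geq0$ can be imposed on a term by the factor $(q)_c(q)_c^{-1}$, and an equation $c=0$ by the factor $(q)_c^{-1}(q)_{-c}^{-1}$. In particular there is no loss in using the same $s$ for all $h$.

We normalize $J_K(n)$ to be $1$ for the unknot.

\begin{lemma}\label{Jones}
For every knot $K$, the sequence $J_K$ is a $q$-hypergeometric multisum.
\end{lemma}

\begin{proof}
The $R$-matrix state sum \cite[Section 3]{GL05} expresses $J_K(n)$ as $\sum_kF(n,k)$ with $F$ as in (\ref{term}), except that $Q$ may take rational values. Choose $D\geq1$ so that $Q$ modulo $\Z$ is constant on each coset of $D\Z^{1+s}$. The powers $q^r$ with $r\in[0,1)\cap\Q$ are linearly independent over $\Q(q)$, and $J_K(n)\in\Z[q^{\pm1}]$. So we may discard the cosets on which $Q$ is not an integer.

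On each remaining coset write $x=x_0+Dx'$, and let $\nu(x')$ be the first coordinate of $x$. Treat all coordinates of $x'$ as summation variables and impose the equation $n=\nu(x')$. The result is a term.
\end{proof}

We identify sequences that agree for large $n$. The ring $\mathcal D=\Q(q,M)[L]$, with $LM=qML$, then acts on sequences by
\[
(Lf)(n)=f(n+1),\qquad (Mf)(n)=q^nf(n).
\]
The annihilator of a multisum $f$ is a nonzero left ideal \cite{WZ92,GL05}, and it is principal. Call an operator \underline{primitive} if its coefficients are coprime elements of $\Z[q,M]$. The \underline{minimal recursion} $\alpha_f$ is the primitive generator of the annihilator, which is unique up to sign. We put $\alpha_K=\alpha_{J_K}$.

A \underline{factor} of $\alpha_f$ is a primitive operator $P$ such that $\alpha_f=P'PP''$ for some $P',P''\in\mathcal D$. Since $L$ acts invertibly on sequences, the coefficient of $L^0$ is nonzero in $\alpha_f$, and hence in each factor.

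On functions of $x=(x_0,\dots,x_s)\in\Z^{1+s}$, let $X_j$ be multiplication by $q^{x_j}$, and let $S_j$ increase $x_j$ by one. Thus $X_0=M$ and $S_0=L$. We use the following standard facts about $q$-holonomic functions \cite{WZ92,GL16}. A function of one variable that satisfies a nonzero recursion with coefficients in $\Q[q,q^x]$ is $q$-holonomic. Products and integral affine substitutions preserve $q$-holonomicity. A $q$-holonomic function of $r$ variables is annihilated by a nonzero operator in any chosen $r+1$ of the $2r$ generators. These facts give the following lemma.

\begin{lemma}\label{elimination}
For any $s+2$ of the operators $X_0,\dots,X_s,S_0,\dots,S_s$, every term is annihilated by a nonzero polynomial over $\Q(q)$ in those operators.
\end{lemma}

\section{First Frobenius identities}

We begin with a single term $F$. For $v\in\Z^{1+s}$ let $S^v$ be the shift by $v$, and put $\dot c_i(v)=c_i(v)-c_i(0)$. Let $Y_i$ be the monomial in $X_0,\dots,X_s$ which multiplies by $q^{\dot c_i(x)}$. Define
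\[
D_{i,v}(x)=\prod_j(1-q^{c_i(x)+j}),\qquad D_v=\prod_iD_{i,v},
\]
where $j$ ranges over the integers with $\min(0,\dot c_i(v))<j\leq\max(0,\dot c_i(v))$. Set
\[
A_v=D_v^2,\qquad
C_v=(-1)^{b(v)-b(0)}q^{Q(x+v)-Q(x)}\prod_iD_{i,v}^{\,2+\epsilon_i\operatorname{sgn}\dot c_i(v)}.
\]
The function $Q(x+v)-Q(x)$ is affine with integer coefficients. So $A_v$ and $C_v$ are Laurent polynomials in $q,X_0,\dots,X_s$, and both are divisible by $D_v$. We claim that
\begin{equation}\label{term relation}
(A_vS^v-C_v)F=0
\end{equation}
on all of $\Z^{1+s}$. Indeed, $D_{i,v}(x)$ vanishes exactly when one of $c_i(x),c_i(x+v)$ is negative and the other is not. If $D_v(x)=0$, both summands of (\ref{term relation}) vanish at $x$. Otherwise $F(x)$ and $F(x+v)$ are both zero, or both are given by the first line of (\ref{term}) and have ratio $C_v(x)/A_v(x)$.

Setting $q=1$ gives a Laurent polynomial in commuting variables,
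\[
R_v(X,S)=A_v|_{q=1}\,S^v-C_v|_{q=1}.
\]

\begin{lemma}\label{averaging}
Let $q=\zeta$ have odd order $N$. If a vector $e$ in a module over the quantum torus generated by the $X_j^{\pm1},S_j^{\pm1}$ satisfies $(A_vS^v-C_v)e=0$, then
\[
R_v(X_0^N,\dots,X_s^N,S_0^N,\dots,S_s^N)\,e=0.
\]
\end{lemma}

\begin{proof}
Write $A_v(x+tv)$ for $S^{tv}A_vS^{-tv}$, and similarly for $C_v$. Applying $S^{tv}$ to the relation gives $A_v(x+tv)S^{(t+1)v}e=C_v(x+tv)S^{tv}e$. By induction on $t$,
\[
\Bigl(\prod_{t=0}^{N-1}A_v(x+tv)\Bigr)S^{Nv}e=\Bigl(\prod_{t=0}^{N-1}C_v(x+tv)\Bigr)e.
\]
The product of the $D_{i,v}(x+tv)$ consists of the factors $1-\zeta^jY_i$ for $N|\dot c_i(v)|$ consecutive integers $j$. It therefore equals $(1-Y_i^N)^{|\dot c_i(v)|}$. The remaining factor of $C_v$ is $\pm\zeta^aY$ for an integer $a$ and a monomial $Y$. Since $N$ is odd, the product of its $N$ shifts is $\pm Y^N$, with the same sign. The displayed equation is thus the asserted one.
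\end{proof}

For $I\subset\{1,\dots,m\}$ let $\Lambda_I$ be the lattice of all $v$ with $\dot c_i(v)=0$ for $i\in I$. Fix a finite set $V\subset\Z^{1+s}$ containing a basis of each $\Lambda_I$.

\begin{lemma}\label{dimension}
The ideal generated by the $R_v$, $v\in V$, in the commutative ring $\Q[X^{\pm1},S^{\pm1}]$ contains a nonzero polynomial in $X_0,S_0,S_1^{-1},\dots,S_s^{-1}$.
\end{lemma}

\begin{proof}
Let $Z\subset(\C^\times)^{2(1+s)}$ be the zero set of the ideal. Let $Z_I$ be the part of $Z$ on which $Y_i=1$ holds exactly for $i\in I$, and let $r$ be the rank of $\Lambda_I$. On $Z_I$ the coordinate $X$ lies in a subgroup of dimension $r$.

For $v\in\Lambda_I$, the polynomial $A_v|_{q=1}$ involves only the factors $1-Y_i$ with $i\notin I$, so it does not vanish on $Z_I$. Hence $X$ determines $S^v$ for each $v$ in the chosen basis of $\Lambda_I$. The fibers of $Z_I$ over $X$ thus have dimension at most $1+s-r$. We conclude that $\dim Z\leq1+s$.

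Some nonzero polynomial in the $s+2$ listed variables therefore vanishes on $Z$, and it can be chosen over $\Q$. By the Nullstellensatz a power of it lies in the ideal.
\end{proof}

We now pass to the multisum (\ref{multisum}). Introduce parameters $y=(y_1,\dots,y_s)$ and the twisted sums
\[
f_h(n,y)=\sum_kF_h(n,k)y^k,\qquad f(n,y)=\sum_hf_h(n,y).
\]
For each $n$ these are Laurent polynomials in $y$. The parameters commute with $M$ and $L$, so norms of operators involving them are defined by taking $k=\C(y)$. We write $y^N$ for $(y_1^N,\dots,y_s^N)$.

\begin{theorem}\label{twisted}
There are a nonzero operator $P\in\Z[q,y,M][L]$ annihilating $f(n,y)$ and a nonzero polynomial $\Phi\in\Q[y,\mu,\lambda]$ such that, for almost all roots of unity $\zeta$ of odd order $N$,
\begin{equation}\label{divides}
\Nm_\zeta P\quad\text{divides}\quad\Phi(y^N,\mu,\lambda)\quad\text{in }\C(y,\mu)[\lambda].
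\end{equation}
\end{theorem}

\begin{proof}
Under the passage from $F_h$ to $f_h$, the operator $S_j$ with $j\geq1$ becomes multiplication by $y_j^{-1}$, and $X_j$ becomes the substitution $y_j\mapsto qy_j$. With this interpretation $f_h$ satisfies the relations (\ref{term relation}) of $F_h$. Lemma \ref{dimension} gives a nonzero polynomial $\Phi_h(y,M,L)$ for each $h$. Let $\Psi=\prod_h\Phi_h$.

Sequences with values in $\Q(q,y)$, considered for large $n$, form a vector space over $\F=\Q(q,y,M)$. The commuting invertible operators $L,X_1,\dots,X_s$ act on it semilinearly. Let $E$ be the $\F$-span of the images of the $f_h$ under Laurent monomials in these operators.

We claim that $E$ has finite dimension. Let $T$ be one of $L,X_1,\dots,X_s$. Lemma \ref{elimination}, applied to $T,M,S_1,\dots,S_s$, shows that the vectors $T^jf_h$ with $j\in\Z$ span a finite-dimensional space over $\F$. Since the operators commute and are semilinear, applying this to one of them at a time proves the claim. Choose a basis of $E$ in which each vector is a monomial applied to some $f_h$.

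Let $d$ be minimal such that $f,Lf,\dots,L^df$ are linearly dependent over $\F$. Clearing denominators in the dependence gives an operator $P\in\Z[q,y,M][L]$ of order $d$ that annihilates $f$.

For a root of unity $\zeta$, let $\mathcal O\subset\F$ be the discrete valuation ring of functions that can be specialized at $q=\zeta$. Its residue field is $\F_\zeta=\Q(\zeta)(y,M)$. Both $\mathcal O$ and its maximal ideal are preserved by $M\mapsto qM$ and $y_j\mapsto qy_j$. Let $E_{\mathcal O}$ be the $\mathcal O$-span of the chosen basis, and put $E_\zeta=E_{\mathcal O}\otimes_{\mathcal O}\F_\zeta$. For almost all $\zeta$ the following hold:
\begin{enumerate}[i)]
\item $E_{\mathcal O}$ contains every $f_h$ and is preserved by $L^{\pm1}$ and the $X_j^{\pm1}$;
\item the images of $f,Lf,\dots,L^{d-1}f$ in $E_\zeta$ are linearly independent;
\item $P(\zeta)$ has order $d$.
\end{enumerate}
This is because these conditions only require finitely many fixed rational functions to be defined, or nonzero, at $q=\zeta$.

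Fix such a $\zeta$ of odd order $N$. By i), $E_\zeta$ is a module over the quantum torus at $q=\zeta$, and the image of $f_h$ satisfies (\ref{term relation}). The $N$th powers of the generators are central. By Lemmas \ref{averaging} and \ref{dimension}, the operator $\Phi_h(y^N,M^N,L^N)$ annihilates the image of $f_h$.

The operator $\Psi(y^N,M^N,L^N)$ is $\F_\zeta$-linear and commutes with $L$ and the $X_j$. It therefore annihilates every vector of the chosen basis, and hence all of $E_\zeta$.

By ii) and iii), the vectors in ii) span a subspace isomorphic to $\F_\zeta[L]/\F_\zeta[L]P(\zeta)$. The minimal polynomial of $L^N$ on this subspace divides $\Psi(y^N,M^N,\lambda)$, so its characteristic polynomial divides the $d$th power. By Lemma \ref{norm}(c), (\ref{divides}) holds over $\C(y,M)$ with $\Phi=\Psi^d$. Both polynomials have coefficients in $\C(y,\mu)$, so it holds over that field.
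\end{proof}

\section{Removing the parameters}

The vector space used above need not specialize well at $y=(1,\dots,1)$. The divisibility (\ref{divides}) does.

\begin{lemma}\label{untwist}
Let $f$ be a multisum. There are a nonzero operator $P_0\in\Z[q,M][L]$ annihilating $f$ and a nonzero polynomial $\Phi_0\in\Q[\mu,\lambda]$ such that $\Nm_\zeta P_0$ divides $\Phi_0$ in $\C(\mu)[\lambda]$ for almost all $\zeta$ of odd order.
\end{lemma}

\begin{proof}
Start with $P$ and $\Phi$ from Theorem \ref{twisted}. We set the parameters equal to $1$ one at a time. Write $y=(y',y_s)$.

Divide each of $P$ and $\Phi$ by the largest power of $y_s-1$ that divides it. The new $P$ still annihilates $f(n,y)$. Both sides of (\ref{divides}) change by units of $\C(y,\mu)$, so (\ref{divides}) still holds. Now
\[
P'=P|_{y_s=1}\neq0,\qquad \Phi'=\Phi|_{y_s=1}\neq0.
\]
The operator $P'$ annihilates $f(n,y',1)$, because $f(n,y)$ is a Laurent polynomial in $y$ for each $n$.

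For almost all $\zeta$ we have $P'(\zeta)\neq0$, and hence $\Nm_\zeta P'\neq0$ by Lemma \ref{norm}(c). Let $\mathcal R$ be the localization of $\C(y',\mu)[y_s]$ at the ideal $(y_s-1)$. The polynomial $\Nm_\zeta P\in\mathcal R[\lambda]$ reduces to $\Nm_\zeta P'$, so its content is a unit. By Gauss's lemma, (\ref{divides}) holds in $\mathcal R[\lambda]$. Reducing modulo $y_s-1$, we find that $\Nm_\zeta P'$ divides $\Phi'((y')^N,\mu,\lambda)$ in $\C(y',\mu)[\lambda]$.

This is the conclusion of Theorem \ref{twisted} with one parameter fewer. After $s$ steps we obtain $P_0$ and $\Phi_0$.
\end{proof}

If $P$ is primitive, then $P(\zeta)\neq0$ for every root of unity $\zeta$. We can therefore define $\chi_\zeta(P)\in\overline\Q(\mu)[\lambda]$ to be $\Nm_\zeta P$ divided by its leading coefficient in $\lambda$.

\begin{lemma}\label{finite}
Let $P$ be a factor of the minimal recursion of a multisum. As $\zeta$ ranges over the roots of unity of odd order, $\chi_\zeta(P)$ takes only finitely many values.
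\end{lemma}

\begin{proof}
The minimal recursion is a right divisor of $P_0$, so $P_0=P'PP''$ in $\mathcal D$ for some $P',P''$. This equation can be specialized at almost every $\zeta$. By Lemmas \ref{norm}(a) and \ref{untwist}, $\chi_\zeta(P)$ is then a monic divisor of $\Phi_0$ for almost all $\zeta$ of odd order. A nonzero element of $\C(\mu)[\lambda]$ has finitely many monic divisors.
\end{proof}

\section{The Frobenius identity for every factor}

\begin{theorem}\label{Frobenius}
Let $P$ be a factor of the minimal recursion of a $q$-hypergeometric multisum. There is an even integer $N_0>0$ such that
\[
\chi_\zeta(P)=\chi_1(P)
\]
for every root of unity $\zeta$ whose order is prime to $N_0$. Equivalently, for each such $\zeta$ there is a nonzero $g_\zeta\in\C(\mu)$ with
\begin{equation}\label{Frobenius identity}
\Nm_\zeta P=g_\zeta(\mu)\,P(1,\mu,\lambda).
\end{equation}
\end{theorem}

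\begin{proof}
Let $\mathcal X$ be the finite set of values in Lemma \ref{finite}. It contains $\chi_1(P)$. Write each $\chi\in\mathcal X$ as $G_\chi/\ell_\chi$, where $G_\chi\in\overline\Z[\mu,\lambda]$ has leading coefficient $\ell_\chi\in\overline\Z[\mu]$ in $\lambda$. Choose an even $N_0$ such that the following hold for every prime $p\nmid N_0$ and every maximal ideal $\p\subset\overline\Z$ over $p$:
\begin{enumerate}[i)]
\item each $\ell_\chi$ is nonzero modulo $\p$;
\item $\ell_{\chi'}G_\chi-\ell_\chi G_{\chi'}$ is nonzero modulo $\p$ whenever $\chi\neq\chi'$;
\item $P(\xi)$ is nonzero modulo $\p$ for every $\xi\in\overline\Z$.
\end{enumerate}
The first two conditions exclude finitely many primes, since they concern finitely many nonzero polynomials. For the third, the coefficients of the monomials $M^iL^j$ in $P$ are coprime in $\Q[q]$. So they generate an ideal of $\Z[q]$ containing a nonzero integer, and it suffices to exclude its prime factors.

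Let $k=\overline\Z/\p$. By i) and ii), each $\chi\in\mathcal X$ has a monic reduction $\bar\chi\in k(\mu)[\lambda]$, and distinct elements have distinct reductions.

Let $\zeta$ have odd order and put $\chi=\chi_\zeta(P)$. If $a\in\overline\Z[\mu]$ is the leading coefficient of $\Nm_\zeta P$ in $\lambda$, then
\[
\ell_\chi\Nm_\zeta P=a\,G_\chi.
\]
The left side is nonzero modulo $\p$, by i), iii) and Lemma \ref{congruence}. Hence $a$ is nonzero modulo $\p$, and $\bar\chi$ is the monic multiple of the reduction of $\Nm_\zeta P$.

Now suppose that the order $N$ of $\zeta$ is prime to $N_0$ and that $N>1$. Let $p^e$ be the exact power of a prime $p$ dividing $N$, and choose $\p$ over $p$. By Lemma \ref{congruence} and the previous paragraph, $\chi_\zeta(P)$ and $\chi_{\zeta^{p^e}}(P)$ have the same reduction. They are therefore equal. The order of $\zeta^{p^e}$ has fewer prime factors than $N$, so induction gives $\chi_\zeta(P)=\chi_1(P)$.
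\end{proof}

\begin{example}
The sum $\sum_k(q)_n/((q)_k(q)_{n-k})$ is annihilated by $P=L^2-2L+(1-qM)$. At a primitive cube root of unity, the product of the three companion matrices has trace $8-2\sum_{j=0}^2(1-\zeta^jM)=2$ and determinant $1-M^3$. Thus $\chi_\zeta(P)=\lambda^2-2\lambda+1-\mu=\chi_1(P)$.

Some primes must be excluded for general multisums. Inserting $q^{k(k+1)/2}$ in this sum gives $(1+q)\cdots(1+q^n)$, with recursion $L-(1+qM)$. Here $\chi_1=\lambda-1-\mu$, but $\chi_{-1}=\lambda-1+\mu$.
\end{example}

\section{Newton polygons and local monodromy}

In this section $P=\sum_{j=0}^da_j(q,M)L^j$ is a factor of the minimal recursion of a multisum, with $a_0a_d\neq0$. Its Newton polygon is the convex hull of the points $(j,i)$ for which $M^iL^j$ occurs in $P$. The part of $P$ lying on a non-vertical side is a monomial times $e(q,U)$, where $U=M^aL^b$ with $b>0$ and $\gcd(a,b)=1$, and $e\in\Z[q^{\pm1}][U]$ has nonzero constant term. We call $e$ the \underline{edge polynomial} of the side. The same definitions apply to specializations of $P$ and to commutative polynomials.

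For $w=(w_1,w_2)\in\Z^2$ with $w_1\neq0$, give $M^iL^j$ and $\mu^i\lambda^j$ the weight $w_1i+w_2j$. Write $\operatorname{in}_w$ for the part of lowest weight. These parts correspond to the vertices and the non-vertical sides of the polygon.

\begin{lemma}\label{initial}
If $P(\zeta)\neq0$, then $\operatorname{in}_w\Nm_\zeta P=\Nm(\operatorname{in}_wP(\zeta))$.
\end{lemma}

\begin{proof}
Rescale $M$ by $t^{w_1}$ and $L$ by $t^{w_2}$. Then $P(\zeta)$ becomes $t^m(\operatorname{in}_wP(\zeta)+O(t))$ for some $m$. The norm is homogeneous of degree $N$ in the coefficients of an operator, so the norm of the rescaled operator is
\[
t^{mN}\bigl(\Nm(\operatorname{in}_wP(\zeta))+O(t)\bigr).
\]
The displayed leading term is nonzero by Lemma \ref{norm}(c). By Lemma \ref{norm}(a), the same expression is obtained from $\Nm_\zeta P$ by rescaling $\mu$ by $t^{Nw_1}$ and $\lambda$ by $t^{Nw_2}$. Comparing leading terms proves the lemma.
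\end{proof}

\begin{theorem}\label{polygon}
Neither $a_0$ nor $a_d$ vanishes identically at a root of unity of order prime to $N_0$. In particular neither vanishes at $q=1$. The Newton polygons of $P$ and of $P(1,M,L)$ have the same non-vertical sides, up to translation.
\end{theorem}

\begin{proof}
Call $\zeta$ \underline{good} if no nonzero coefficient of a monomial $M^iL^j$ in $P$ vanishes at $\zeta$, and its order $N$ is prime to $N_0\cdot d!$. There are good roots of unity of arbitrarily large order.

For any root of unity $\zeta$, Lemma \ref{norm}(c) shows that $\chi_\zeta(P)$ has degree $d$ exactly when $a_d(\zeta,M)\neq0$. It has nonzero constant term exactly when $L$ acts invertibly on $\mathcal D_\zeta/\mathcal D_\zeta P(\zeta)$, that is, when $a_0(\zeta,M)\neq0$. Both conditions hold at a good root. By Theorem \ref{Frobenius} they hold at every root of order prime to $N_0$.

Let $\zeta$ be good. Clear the denominator of $g_\zeta$ in (\ref{Frobenius identity}) and take parts of lowest weight. Since $w_1\neq0$, a polynomial in $\mu$ alone contributes a monomial. Lemma \ref{initial} therefore gives
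\begin{equation}\label{edges}
\Nm\bigl((\operatorname{in}_wP)(\zeta)\bigr)\doteq\operatorname{in}_wP(1,\mu,\lambda),
\end{equation}
where $\doteq$ means equality up to a nonzero scalar and a monomial.

If $\operatorname{in}_wP$ comes from a vertex, the left side of (\ref{edges}) is a scalar times a monomial. Otherwise it comes from a side with edge polynomial $e(q,U)$, where $U=M^aL^b$ and $0<b\leq d$. Let $u_1,\dots,u_l$ be the roots of $e(\zeta,U)$, with multiplicity. They are nonzero, and $l=\deg_Ue$. By Lemma \ref{norm}(d), equation (\ref{edges}) becomes
\begin{equation}\label{edge roots}
\prod_{i=1}^l(\mu^a\lambda^b-u_i^N)\doteq\operatorname{in}_wP(1,\mu,\lambda).
\end{equation}
So for every $w$ the faces selected in the two polygons are translates of one another.
\end{proof}

The product of companion matrices in Theorem \ref{intro Frobenius} expresses $L^N,\dots,L^{N+d-1}$ in the basis $1,\dots,L^{d-1}$ of $\mathcal D_\zeta/\mathcal D_\zeta P(\zeta)$. Its characteristic polynomial is thus $\chi_\zeta(P)$ at $\mu=M^N$. Lemma \ref{Jones} and Theorems \ref{Frobenius} and \ref{polygon} now prove Theorem \ref{intro Frobenius}.

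\begin{example}
Theorem \ref{polygon} fails for general $q$-holonomic sequences in $\Z[q^{\pm1}]$. The sequence $(q)_n/(1-q)^n$ has minimal recursion $(1-q)L-(1-qM)$, whose order drops at $q=1$.
\end{example}

For the next theorem we use a result of Liardet \cite{Lia75}. Let $\Gamma\subset(\C^\times)^2$ be a finitely generated group. If an irreducible curve in $(\C^\times)^2$ contains infinitely many points that have a positive power in $\Gamma$, then it is a translate of a one-dimensional subtorus.

\begin{theorem}\label{monodromy}
Every root of the edge polynomial of a non-vertical side of $P$ has the form $\omega q^r$, where $\omega$ is a root of unity and $r\in\Q$. The roots of the edge polynomials of the non-vertical sides of $P(1,M,L)$ are roots of unity.
\end{theorem}

\begin{proof}
Fix a side with edge polynomial $e$. Let $\Sigma\subset\C^\times$ be the finite set of roots of the corresponding edge polynomial of $P(1,M,L)$. Let $C\subset(\C^\times)^2$ be the curve defined by an irreducible factor of $e(q,U)$ over $\C$ that involves $U$.

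For almost every good $\zeta$ there is a point $(\zeta,u)\in C$. By (\ref{edge roots}), its $N$th power lies in $\{1\}\times\Sigma$, where $N$ is the order of $\zeta$. Liardet's theorem shows that $C$ has an equation $U^\beta=\gamma q^\alpha$ with $\alpha,\beta\in\Z$, $\beta>0$ and $\gamma\in\C^\times$.

At the points just considered, $\gamma^N=(u^N)^\beta$. So $\gamma^N$ lies in a fixed finite set for infinitely many $N$, and $\gamma$ is a root of unity. This proves the first assertion. The numbers $u_i$ in (\ref{edge roots}) are then roots of unity, which proves the second.
\end{proof}

Garoufalidis \cite{Gar11} proved that the highest and the lowest degree of $J_K(n)$ are quadratic quasi-polynomials for large $n$. He also showed that if $c(n)n^2/2$ is the leading term of either, then each value of $-c(n)$ is the slope of a non-vertical side of the Newton polygon of $\alpha_K$ at generic $q$. The numbers $2c(n)$ are the Jones slopes of $K$. Theorem \ref{polygon} gives the following.

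\begin{corollary}\label{slopes}
For every knot $K$ and every Jones slope $\sigma$ of $K$, the number $-\sigma/2$ is the slope of a side of the Newton polygon of $\alpha_K(1,M,L)$.
\end{corollary}

The sides of the Newton polygon of the $A$-polynomial determine boundary slopes \cite{CCGLS}. Hence the Jones slopes of any knot that satisfies the AJ conjecture are boundary slopes, with no further assumption on the specialization $q=1$.

\section{Rational solutions at roots of unity}\label{other}

At $q=\zeta$ an operator acts on $\C(M)$, with $(Lg)(M)=g(\zeta M)$. Its kernel is a vector space over $\C(M^N)$.

\begin{theorem}\label{solutions}
Let $P$ and $N_0$ be as in Theorem \ref{Frobenius}, and let $\zeta$ have order $N$ prime to $N_0$. The dimension over $\C(M^N)$ of the kernel of $P(\zeta)$ on $\C(M)$ is at most the multiplicity of $L-1$ in $P(1,M,L)$.
\end{theorem}

\begin{proof}
Let $g_1,\dots,g_m$ be solutions that are linearly independent over $\C(M^N)$. The extension $\C(M)/\C(M^N)$ is Galois, with group generated by $L$. Hence the matrix $(L^jg_i)$, with $0\leq j<N$, has rank $m$. The map
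\[
\mathcal D_\zeta/\mathcal D_\zeta P(\zeta)\longrightarrow\C(M)^m,\qquad D\longmapsto(Dg_1,\dots,Dg_m),
\]
is therefore surjective. It commutes with $L^N$, which is the identity on the target. So $(\lambda-1)^m$ divides $\chi_\zeta(P)$, and $\chi_\zeta(P)=\chi_1(P)$.
\end{proof}

The ADO polynomial of a knot at $\zeta$, normalized to interpolate the values $J_K(n)|_{q=\zeta}$ at $M=\zeta^n$, is a nonzero solution of $\alpha_K(\zeta)$ \cite{BDGG,Wil22}. Suppose that $L-1$ is a simple factor of $\alpha_K(1,M,L)$. Theorem \ref{solutions} then shows that, for $N$ prime to $N_K$, every rational solution is the ADO polynomial times a rational function of $M^N$.

\end{document}
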